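\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vungoc}{V\~u Ng\d{o}c}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\mbS}{\mathbb S}
\newcommand{\mcE}{\mathcal E}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\oo}[1]{\left]#1\right[}
\newcommand{\oc}[1]{\left]#1\right]}

\begin{document}

\title[The octagon family of semitoric systems]{The octagon family of semitoric systems: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Meulenaere $\&$ Hohloch deformed the toric system of an octagon into semitoric systems with four focus-focus points. We give a short analysis of their family, without computer assistance, by reducing it to the concavity of one function. This confirms their main theorem except for one assertion, which is false: during two short time intervals next to the transition times, the system has hyperbolic-regular points and is therefore not of toric type. We determine these intervals exactly. Moreover, once the perturbation is multiplied by an explicit positive function, the theorem holds as originally stated.
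\end{abstract}

\maketitle

\section{{\bf Introduction}}

Much of the geometry of an integrable system is encoded in its singular points. For a system given by a formula, locating these points and finding their types is an elementary task in principle, but it often leads to long computations. In this paper, we carry it out by hand for a well-known family on a compact $4$-dimensional manifold.

Let us first describe the setting. An integrable system $(J,H)$ in dimension four is \emph{semitoric} if $J$ is proper and generates an effective circle action, and if all singular points are nondegenerate without hyperbolic components. Pelayo $\&$ \vungoc\ \cite{PV1,PV2} classified these systems under a genericity assumption, extending Delzant's \cite{Del} classification of toric systems. Their construction proceeds by gluing, so that global formulas have to be found by other means. Hohloch $\&$ Palmer \cite{HP} gave an explicit family with two focus-focus points. Le Floch $\&$ Palmer \cite{LP1} obtained further families by perturbing toric systems with invariant functions, and De Meulenaere $\&$ Hohloch \cite{DH} used this idea to reach four focus-focus points.

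Their family lives on the toric manifold $(M,\om)$ of the octagon with vertices $(1,0)$, $(2,0)$, $(3,1)$, $(3,2)$, $(2,3)$, $(1,3)$, $(0,2)$, $(0,1)$. This manifold is a symplectic quotient of $\C^8$, recalled in Section \ref{sec:toric}. Set
$$
J:=\tfrac12\abs{z_1}^2,\qquad H:=\tfrac12\abs{z_3}^2,\qquad Z:=\overline{z_2z_3z_4}\,z_6z_7z_8,\qquad X:=\operatorname{Re}Z .
$$
Throughout the paper, we fix $0<\ga<\frac1{48}$ and consider
$$
F_t:=\bigl(J,\ (1-2t)H+t\ga X\bigr)\quad\text{for } 0\le t\le 1,
\qquad t^\pm:=\frac1{2(1\mp24\ga)} .
$$
The main theorem of \cite{DH} (Theorem 1.2, restated as Theorem 4.7; we refer to the arXiv version) describes the fixed points of $F_t$. It also asserts that $F_t$ is semitoric for $t^-<t<t^+$ and of toric type for all $t\notin[t^-,t^+]$. \emph{The last assertion is false}, so the theorem cannot be proven as stated. Remark \ref{rem:counter} contains a counterexample that can be checked in a few lines. We prove the other assertions in full and find the precise range in which the last one holds.

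\begin{theorem}\label{thm:main}
There is a constant $m_*$ with $24.04<m_*<24.4$, independent of $\ga$, such that the following holds for $t\in[0,1]$ with
$$
t_*^-:=\frac1{2(1+m_*\ga)}\ <\ t^-\ <\ \frac12\ <\ t^+\ <\ t_*^+:=\frac1{2(1-m_*\ga)} .
$$
\begin{enumerate}
\item $F_t$ is completely integrable and has precisely eight fixed points. Four of them are always elliptic-elliptic. The other four, $A,B,C,D$, are elliptic-elliptic for $t\notin[t^-,t^+]$ and focus-focus for $t^-<t<t^+$. At $t=t^\pm$, they undergo a Hamiltonian-Hopf bifurcation and are the only degenerate singular points.
\item $F_t$ is toric for $t=0$, semitoric for $t^-<t<t^+$, and of toric type for $t<t_*^-$ and for $t>t_*^+$.
\item $F_t$ has hyperbolic-regular points for $t_*^-<t<t^-$ and for $t^+<t<t_*^+$, and degenerate points of rank one for $t=t_*^\pm$. At these times, it is neither semitoric nor of toric type.
\end{enumerate}
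\end{theorem}

The constant $m_*$ is defined in the proof of Proposition \ref{prop:range}. Numerically $m_*\approx24.066$, a value that we do not use. The exceptional intervals are thus very short: for $\ga=\frac1{60}$, one has $t^--t_*^-\approx0.0003$. They disappear after a small change of the perturbation.

\begin{theorem}\label{thm:repair}
Let $\tilde X:=X\big/\sqrt{1+\abs{z_3z_7}^2/7}$ and $\tilde F_t:=\bigl(J,\ (1-2t)H+t\ga\tilde X\bigr)$. Then $\tilde F_t$ satisfies part (1) of Theorem \ref{thm:main}. It is toric for $t=0$, semitoric for $t^-<t<t^+$, and of toric type for all $t\in[0,1]\setminus[t^-,t^+]$. Moreover, it is a semitoric transition family with transition points $A,B,C,D$ and transition times $t^\pm$.
\end{theorem}

The description of the time $t=\frac12$ in \cite[Proposition 1.3]{DH} is valid for both families.

\begin{proposition}\label{prop:pinched}
The focus-focus fibres of $F_{1/2}$ and of $\tilde F_{1/2}$ are those over $(1,0)$ and $(2,0)$, and each is a double pinched torus. The first consists of the points
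$$
\Bigl[\sqrt2,\ \sqrt{6-r^2},\ \sqrt{6-r^2},\ \sqrt{8-r^2},\ 2,\ \sqrt{2+r^2},\ \pm ire^{-i\alpha},\ re^{i\alpha}\Bigr]
$$
with $0\le r\le\sqrt6$ and $\alpha\in\R$.
\end{proposition}

The idea of the proofs is to use a toric action variable $u$ as the coordinate on the reduced spaces of $J$. The reduced Hamiltonian is then $mu+R(u)\cos\vartheta$, where all dependence on $t$ and $\ga$ sits in the slope $m$, and the type of a critical point is the sign of $R''$. The steps are as follows:
\begin{itemize}
\item In Section \ref{sec:profile}, we find the slopes at which $R$ fails to be concave.
\item In Section \ref{sec:fixed}, we treat the fixed points, by concavity and by one $(2\times2)$-matrix.
\item In Section \ref{sec:rankone}, we read off the types of the rank one points.
\item In Section \ref{sec:proofs}, we assemble the three statements above.
\end{itemize}
This replaces the Lagrange multipliers, the polynomials of degree up to $20$ and the computer plots of \cite{DH}. No result of that paper is used.

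Viewing reduced spaces as surfaces of revolution is classical, see Cushman $\&$ Bates \cite{CB}, and this picture appears in \cite{LP1,DH}. The closest general method is that of Le Floch $\&$ Palmer \cite[Section 7]{LP2}, who give criteria for the types of singular points of such systems, including fixed points with weights $\pm1$. Our Lemmas \ref{lem:local} and \ref{lem:reduced} and Proposition \ref{prop:ABCD} are computations of this known kind. Recently, Mura \cite{Mura} treated analogues of $F_{1/2}$ with $2n$ focus-focus points, also sorting points by their vanishing coordinates. Gullentops $\&$ Hohloch \cite{GH} produced hyperbolic-regular points on $M$ by adding further terms to $F_t$. What we add is the analysis of $R$ in Section \ref{subsec:concave} and its consequences. We know of no other proof of the theorem of \cite{DH}, and of no earlier mention of the exceptional intervals.

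\section{{\bf Definitions, facts, and conventions}}

\subsection{Singular points and their types}

On $\C^n$, we use the symplectic form $\frac i2\sum dz_k\wedge d\bar z_k$, and Hamilton's equations read $\dot z_k=-2i\,\partial f/\partial\bar z_k$. Changing this sign has no effect on any of our statements.

The following notions are taken from Bolsinov $\&$ Fomenko \cite[Section 1.8]{BF}. Let $(J,K)$ be a completely integrable system in dimension four. A fixed point is \emph{nondegenerate} if the two Hessians are linearly independent and some linear combination of the linearised Hamiltonian vector fields has four distinct eigenvalues. It is \emph{elliptic-elliptic} if these are imaginary, and \emph{focus-focus} if they are $\pm\alpha\pm i\beta$ with $\alpha\beta\ne0$. As in \cite{DH}, a passage between these two types is called a \emph{Hamiltonian-Hopf bifurcation}.

At a point of rank one, some nontrivial linear combination of $J$ and $K$ is critical. Its Hessian descends to $L^\perp/L$, where $L$ is the line spanned by the two Hamiltonian vector fields and $L^\perp$ is its symplectic orthogonal. The point is \emph{elliptic-regular}, \emph{hyperbolic-regular} or \emph{degenerate} according as the determinant of this form is positive, negative or zero.

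\begin{lemma}\label{lem:local}
Suppose that $J=\mathrm{const}\pm\frac12\abs z^2$ and $K=k(\abs z^2,z')$ in Darboux coordinates $(z,z')\in\C^2$, with $k$ smooth. Let $p=(z_0,z_0')$ and call $k_0:=k(\abs{z_0}^2,\cdot)$ the reduced Hamiltonian.
\begin{enumerate}
\item If $z_0\neq0$, then $p$ is singular if and only if $dk_0(z_0')=0$. It then has rank one, and its type is given by the sign of $\det d^2k_0(z_0')$.
\item If $z_0=0$ and $dk_0(z_0')\ne0$, then $p$ is elliptic-regular.
\item If $z_0=0$ and $dk_0(z_0')=0$, then $p$ is a fixed point. It is elliptic-elliptic if $d^2k_0(z_0')$ is definite.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1), $dK(p)$ is a multiple of $dJ(p)\neq0$ precisely if $dk_0(z_0')=0$, and then $L^\perp/L$ is the $z'$-plane. In case (2), $dJ(p)=0$ and $L^\perp/L$ is the $z$-plane, on which $d^2J$ is definite. In case (3), the Hessian of $K+\mu J$ is the direct sum of $d^2k_0(z_0')$ and a multiple of $\abs z^2$, which takes every value as $\mu\in\R$ varies. For generic $\mu$, this gives four distinct imaginary eigenvalues.
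\end{proof}

\subsection{Systems of toric type and transition families}

A system $F$ on a compact connected manifold is \emph{of toric type} if $f\circ F$ is the momentum map of an effective $\T^2$-action for some diffeomorphism $f$ defined on the image of $F$. Such a system has only elliptic-elliptic and elliptic-regular singular points. We need the following converse.

\begin{theorem}[\vungoc\ {\cite[Corollary 3.5]{VN}}]\label{thm:VN}
A semitoric system without focus-focus points is of toric type.
\end{theorem}

Following \cite{LP1,DH}, a smooth family $(J,H_t)_{0\le t\le1}$ of integrable systems is a \emph{semitoric transition family} with transition times $t^\pm$ and given transition points if:
\begin{itemize}
\item it is semitoric for $t\ne t^\pm$;
\item the transition points are focus-focus for $t^-<t<t^+$, elliptic-elliptic for $t\notin[t^-,t^+]$, and the only degenerate points for $t=t^\pm$;
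\item a transition point that maximises (minimises) $H_0$ on its level of $J$ minimises (maximises) $H_1$ there.
\end{itemize}

\section{{\bf The toric system of the octagon}}\label{sec:toric}

We centre the octagon by setting $u:=2H-3$ and $v:=2J-3$, so that it becomes $\{\abs u\le3,\ \abs v\le3,\ \abs u+\abs v\le4\}$. Delzant's construction \cite{Del,CdS} yields the compact connected manifold $M$ as the set of $z\in\C^8$ satisfying
\begin{equation}\label{eq:manifold}
\begin{aligned}
\abs{z_1}^2&=3+v, & \abs{z_2}^2&=4+u+v, & \abs{z_3}^2&=3+u, & \abs{z_4}^2&=4+u-v,\\
\abs{z_5}^2&=3-v, & \abs{z_6}^2&=4-u-v, & \abs{z_7}^2&=3-u, & \abs{z_8}^2&=4-u+v
\end{aligned}
\end{equation}
for some $(u,v)$, divided by the group
$$
N:=\{\lambda\in\T^8\mid \lambda_1\lambda_2\lambda_8=\lambda_4\lambda_5\lambda_6,\ \ \lambda_2\lambda_3\lambda_4=\lambda_6\lambda_7\lambda_8\}.
$$
The system $(J,H)$ is toric, and the flow of $J$ rotates $z_1$. Its fixed points are the eight points over the vertices, and they are elliptic-elliptic.

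The coordinate $z_k$ vanishes over the $k$-th edge, so two coordinates can vanish together only if they are consecutive modulo $8$. Let $U_k\subset M$ be the open set where all coordinates except possibly $z_k,z_{k+1}$ are nonzero. Each point of $U_k$ has a unique representative whose other six coordinates are positive reals. Real coordinates do not contribute to the symplectic form, so $(z_k,z_{k+1})$ are Darboux coordinates on $U_k$. By \eqref{eq:manifold}, $u$ and $v$ are affine functions of $\abs{z_k}^2$ and $\abs{z_{k+1}}^2$.

The differential $dJ$ vanishes precisely over the vertices and the two edges $v=\pm3$. This gives the union $\Sigma:=\{\abs v=3\}$ of two spheres and the four points
$$
A:\ z_7=z_8=0,\qquad B:\ z_2=z_3=0,\qquad C:\ z_6=z_7=0,\qquad D:\ z_3=z_4=0,
$$
at which $(u,v)=(3,-1)$, $(-3,-1)$, $(3,1)$, $(-3,1)$ respectively.

\section{{\bf The two families and the shape of the reduced spaces}}\label{sec:profile}

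\subsection{The reduced Hamiltonian}

The function $Z$ is invariant under $N$ and does not involve $z_1$. Hence it is defined on $M$ and Poisson commutes with $J$. By \eqref{eq:manifold}, its modulus $R:=\abs Z$ satisfies
\begin{equation}\label{eq:P}
R^2=P(u,v):=(9-u^2)\bigl((4-v)^2-u^2\bigr)\bigl((4+v)^2-u^2\bigr).
\end{equation}
It is even in $u$ and in $v$, and it is positive precisely on the part
$$
\Omega:=\{(u,v)\mid \abs u<3,\ \abs v\le3,\ \abs u+\abs v<4\}
$$
of the octagon. To treat both families at once, let $\varphi:=1$ for $F_t$ and $\varphi:=\sqrt{7/(16-u^2)}$ for $\tilde F_t$. In the second case, $\varphi X=\tilde X$ since $\abs{z_3z_7}^2=9-u^2$. In both cases, $\varphi=1$ for $u=\pm3$. We call $\varrho:=\varphi R$ the \emph{profile}.

Let $t>0$ from now on. Up to a positive factor and an additive constant, the second integral is
\begin{equation}\label{eq:K}
K:=mu+\varphi X,\qquad\text{where}\quad m:=\frac{1-2t}{2\ga t},\quad\text{that is,}\quad t=\frac1{2(1+\ga m)} .
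\end{equation}
So it suffices to study $(J,K)$. The slope $m$ decreases with $t$, and $t=t^\mp$ corresponds to $m=\pm24$.

\begin{lemma}\label{lem:reduced}\leavevmode
\begin{enumerate}
\item If $Z(p)=0$ and $p\notin\{A,B,C,D\}$, then $dK(p)$ is not a multiple of $dJ(p)$.
\item Where $Z\ne0$, Lemma \ref{lem:local} applies, and the reduced Hamiltonian is
$$
mu+\varrho(u,v)\cos\vartheta
$$
in the coordinates $u$ and $\vartheta:=\arg Z$. Its critical points are given by
\begin{equation}\label{eq:crit}
\vartheta\in\{0,\pi\},\qquad m+\varrho_u\cos\vartheta=0,
\end{equation}
and its Hessian at such a point is $\pm\operatorname{diag}(\varrho_{uu},-\varrho)$.
\end{enumerate}
In particular, $(J,K)$ is completely integrable.
\end{lemma}

\begin{proof}
(1) Exactly one of the six factors of $Z$ vanishes at $p$, say that with index $k$. In a chart around $p$ having $z_k$ as a coordinate, $Z=gz_k$ or $Z=g\bar z_k$ with $g(p)\ne0$. On the $z_k$-plane at $p$, therefore, $dX$ is nonzero while $du$ and $dv$ vanish.

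(2) The set $\{Z\ne0\}$ is covered by $U_1$ and $U_5$. On $U_1$, take $z=z_1$ and $z'=z_2=\sqrt{4+u+v}\,e^{-i\vartheta}$. On $U_5$, take $z=z_5$ and $z'=z_6=\sqrt{4-u-v}\,e^{i\vartheta}$. The formulas follow from $X=R\cos\vartheta$.

Finally, $\{J,K\}=0$, and all singular points lie in the null set $\Sigma\cup\{\operatorname{Im}Z=0\}$.
\end{proof}

Thus everything depends on the set of \emph{exceptional slopes}
$$
\mcE:=\bigl\{\abs{\varrho_u(u,v)}\ \big|\ (u,v)\in\Omega,\ \varrho_{uu}(u,v)\ge0\bigr\}.
$$

\begin{remark}[A counterexample]\label{rem:counter}
On the level $J=1$, that is $v=-1$, we have $R=(9-u^2)\sqrt{25-u^2}$ and
$$
R_u=-\frac{u(59-3u^2)}{\sqrt{25-u^2}},\qquad R_{uu}=-\frac{6u^4-225u^2+1475}{(25-u^2)^{3/2}} .
$$
As $u\to3$, we get $R_u\to-24$ and $R_{uu}\to1>0$. For $u$ slightly below $3$, hence, $R_{uu}>0$ and $m:=-R_u>24$. By Lemmas \ref{lem:local} and \ref{lem:reduced}, the points with this $u$ and $\vartheta=0$ are hyperbolic-regular for $F_t$, at a time $t<t^-$. This is the behaviour of a subcritical Hamiltonian-Hopf bifurcation, see van der Meer \cite{vdM} and Dullin $\&$ Pelayo \cite{DP}. The gap in \cite{DH} is in the proof of Proposition 7.2, where the inequality $f<0$ is inferred from a plot. The function $f$ there equals $16R^3R_{uu}$.
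\end{remark}

\subsection{Concavity of the profile}\label{subsec:concave}

For the modified family, there are no exceptional slopes.

\begin{lemma}\label{lem:concave}
If $\varphi=\sqrt{7/(16-u^2)}$, then $\varrho_{uu}<0$ on $\Omega$. Hence $\mcE=\emptyset$.
\end{lemma}

\begin{proof}
With $n:=16-u^2$, the last two factors in \eqref{eq:P} have product $(n+v^2)^2-64v^2$. So $\varrho=\sqrt{7fg}$ with
$$
f:=9-u^2,\qquad g:=n+2v^2-\frac{v^2(64-v^2)}n .
$$
Both functions are positive on $\Omega$. Both have negative second derivative in $u$, because $n_{uu}<0$ and $(1/n)_{uu}>0$. The same is then true of their geometric mean:
\[
\bigl(\sqrt{fg}\,\bigr)_{uu}=\frac{f_{uu}g+fg_{uu}}{2(fg)^{1/2}}-\frac{(f_ug-fg_u)^2}{4(fg)^{3/2}}<0. \qedhere
\]
\end{proof}

We turn to the original profile $R$. By symmetry, we may assume $u,v\ge0$. We abbreviate $y:=u^2$, $b:=(4-v)^2$ and $c:=(4+v)^2$. The next inequality shows that all exceptional slopes exceed $24$. It is the reason why $F_t$ is semitoric on the whole interval $\oo{t^-,t^+}$.

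\begin{lemma}\label{lem:key}
On $\Omega$, we have $R_u^2-2RR_{uu}>24^2$.
\end{lemma}

\begin{proof}
Set $q:=(9-y)(b-y)$, $s:=9+b-2y$, $\ell:=c-y$ and $\delta:=b-9$. Then $q,\ell>0$, $s^2=4q+\delta^2$ and
$$
P=q\ell,\qquad P_u=-2u(q+s\ell),\qquad P_{uu}=-2(q+s\ell)+8y(s+\ell).
$$
Hence $R_u^2=P_u^2/(4P)=y\,(q/\ell+2s+4\ell+\ell\delta^2/q)$ and
\begin{align*}
R_u^2-2RR_{uu}=3R_u^2-P_{uu}
&=3y\Bigl(\frac q\ell+\frac{\ell\delta^2}q\Bigr)+2q+2s(\ell-y)+4y\ell\\
&=3y\Bigl(\frac q\ell+\frac{\ell\delta^2}q\Bigr)+6q+\kappa,
\end{align*}
where
$$
\kappa:=2c(9+b)-36b=24^2+2(v-1)(176-40v+v^2+v^3).
$$
If $1\le v\le3$, then $\kappa\ge24^2$ and we are done. If $0\le v<1$, then $\delta=(1-v)(7-v)\in\oc{0,7}$ and
$$
24^2-\kappa\le(1-v)(352-76v)<51\delta .
$$
For $y\le3$, this deficit is covered by $6q\ge36(6+\delta)>51\delta$. For $3\le y<9$, we have $y\ell\ge y(16-y)\ge39$, so the inequality of arithmetic and geometric means gives
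\[
6q+3y\ell\delta^2/q\ \ge\ 2\sqrt{18\cdot39}\;\delta\ >\ 51\delta. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:range}
If $\varphi=1$, then $\mcE=\oc{24,m_*}$ for a constant $24.04<m_*<24.4$. Each slope in $\oo{24,m_*}$ is attained at a point with $R_{uu}>0$, and $m_*$ at a point with $R_{uu}=0$. Moreover, $R_{uu}<0$ for $\abs v=3$.
\end{proposition}

\begin{proof}
{\it Step 1: The sign of $R_{uu}$ on a level.} Let $w:=v^2$ and consider the polynomials
\begin{align*}
G&:=R_u^2+RR_{uu}=\tfrac12P_{uu}=-15y^2+6(41+2w)y-(544-14w+w^2),\\
W&:=R^3R_{uu}=\tfrac12PP_{uu}-\tfrac14P_u^2 .
\end{align*}
They satisfy
$$
W_u=PG_u,\qquad G_u=12u\,(41+2w-5y).
$$
So on each level of $v$ in $\Omega$, both $G$ and $W$ strictly increase in $y$ for $y<y_0(v):=\frac15(41+2v^2)$ and strictly decrease afterwards. The level ends at $y=\min(9,b)$, where $W=-\frac14P_u^2$. This end value is negative for $v\neq1$, and zero for $v=1$, where $P$ has a double root. Since $y_0(1)=\frac{43}5<9$, we conclude that
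\begin{equation}\label{eq:convex}
R_{uu}>0\qquad\text{for } v=1 \text{ and } \tfrac{43}5\le y<9 .
\end{equation}
The point $\Gamma(v):=(\sqrt{y_0(v)},v)$ lies in $\Omega$ precisely for $v<v_1$, where $v_1\in\oo{1,1.06}$ is the smaller root of $3v^2-40v+39$. On the levels $v\ge v_1$, in particular for $v=3$, the function $W$ increases towards a negative end value, so $R_{uu}<0$ there.

{\it Step 2: The largest exceptional slope.} Since $W(\Gamma(1))>0>W(\Gamma(v_1))$, the function $W\circ\Gamma$ has a largest zero $v_*$ in $\oo{1,v_1}$. Define
$$
(u_*,v_*):=\Gamma(v_*),\qquad m_*:=\abs{R_u(u_*,v_*)} .
$$
At any point with $R_{uu}\ge0$, Step 1 gives $v\le v_*$, and hence
$$
R_u^2\ \le\ G\ \le\ G(\Gamma(v))=\tfrac15(2323+562v^2+7v^4)\ \le\ G(\Gamma(v_*))=m_*^2 .
$$
With Lemma \ref{lem:key}, this proves $\mcE\subseteq\oc{24,m_*}$. The bounds on $m_*$ follow from $1<v_*<1.06$.

{\it Step 3: All intermediate slopes occur.} Fix $u=u_*$ and let $w$ vary in $[1,v_*^2]$. With
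$$
Q:=(b-y)(c-y)=\bigl((4-u)^2-w\bigr)\bigl((4+u)^2-w\bigr),\qquad T:=b+c-2y=32+2w-2y,
$$
we have $P=(9-y)Q$ and $P_u=-2u\bigl(Q+(9-y)T\bigr)$. Therefore
$$
-RR_{uu}=R_u^2-G=y\Bigl(\frac Q{9-y}+2T+(9-y)\frac{T^2}Q\Bigr)-G .
$$
This is convex in $w$. Indeed, $Q$, $T$ and $-G$ are convex, and $T^2/Q$ is a product of positive, increasing, convex functions. It vanishes at $w=v_*^2$ and is negative at $w=1$ by \eqref{eq:convex}, so it is negative in between. Thus $R_{uu}>0$ along the broken line from $(u_*,v_*)$ via $(u_*,1)$ to $(3,1)$, end points excluded. Along this line, $\abs{R_u}$ starts at $m_*$ and tends to $24$. So it takes all values in between.
\end{proof}

\section{{\bf The fixed points and their types}}\label{sec:fixed}

Every fixed point of $(J,K)$ lies in $\Sigma\cup\{A,B,C,D\}$. The results of this section and the next hold for both choices of $\varphi$.

\begin{proposition}\label{prop:ABCD}
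The points $A,B,C,D$ are fixed. They are elliptic-elliptic for $\abs m>24$, focus-focus for $\abs m<24$, and degenerate for $\abs m=24$.
\end{proposition}

\begin{proof}
At each of these points, use the two vanishing coordinates as Darboux coordinates $(\xi,\eta)$, where $\xi$ is $z_3$ or $z_7$. With $\varepsilon:=\operatorname{sign}u$, equations \eqref{eq:manifold} give
$$
u=\varepsilon(3-\abs\xi^2),\qquad\abs v=1+\abs\xi^2-\abs\eta^2 .
$$
At the origin, the other four factors of $Z$ have product $\sqrt{2\cdot6\cdot6\cdot8}=24$. Hence $\varphi X=24\operatorname{Re}(\xi\eta)$ up to terms of order four. So the point is fixed, and the quadratic parts of $J$ and $K$ span the same plane as
$$
q_1:=\tfrac12(\abs\xi^2-\abs\eta^2),\qquad q_2:=-\tfrac{\varepsilon m}2(\abs\xi^2+\abs\eta^2)+24\operatorname{Re}(\xi\eta).
$$
Hamilton's equations for $q_2+\mu q_1$ are complex linear in $(\xi,\bar\eta)$, with matrix
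$$
-i\mu\operatorname{Id}+\,i\begin{pmatrix}\varepsilon m&-24\\24&-\varepsilon m\end{pmatrix}.
$$
The eigenvalues of the underlying real system are therefore $\pm i\mu\pm\sqrt{24^2-m^2}$. For $\abs m\ne24$ and generic $\mu$, they are distinct and of the claimed type. For $\abs m=24$, every linear combination of $q_1$ and $q_2$ has repeated eigenvalues.
\end{proof}

\begin{proposition}\label{prop:spheres}
Each of the two spheres of $\Sigma$ contains precisely two fixed points, and these are elliptic-elliptic. All other points of $\Sigma$ are elliptic-regular.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:reduced}, the fixed points in $\Sigma$ have $Z\neq0$ and are the solutions of \eqref{eq:crit} with $\abs v=3$ and $\abs u<1$. There $\varrho_{uu}<0$, by Lemma \ref{lem:concave} and Proposition \ref{prop:range}. As $P$ has simple zeros at $u=\pm1$, the derivative $\varrho_u$ decreases from $+\infty$ to $-\infty$. So on each sphere, \eqref{eq:crit} has exactly one solution with $\vartheta=0$ and one with $\vartheta=\pi$, and both have definite Hessian. Now apply parts (2) and (3) of Lemma \ref{lem:local}, with $z=z_1$ on $U_8,U_1$ and $z=z_5$ on $U_4,U_5$. These charts cover $\Sigma$.
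\end{proof}

\section{{\bf The rank one points and their types}}\label{sec:rankone}

\begin{proposition}\label{prop:rankone}
The rank one points outside $\Sigma$ are the solutions of \eqref{eq:crit} with $Z\ne0$ and $\abs v<3$. They are elliptic-regular if $\varrho_{uu}<0$, hyperbolic-regular if $\varrho_{uu}>0$, and degenerate if $\varrho_{uu}=0$. Consequently, all rank one points in $M$ are elliptic-regular if and only if $\abs m\notin\mcE$.
\end{proposition}

\begin{proof}
The first two claims follow from Lemma \ref{lem:reduced} and Lemma \ref{lem:local}(1), since the determinant of the reduced Hessian is $-\varrho\varrho_{uu}$. For the last one, note that \eqref{eq:crit} has a solution over $(u,v)\in\Omega$ precisely if $\abs{\varrho_u}=\abs m$. On $\Sigma$, we have $\varrho_{uu}<0$, and the rank one points are elliptic-regular by Proposition \ref{prop:spheres}.
\end{proof}

\begin{lemma}\label{lem:extrema}
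Let $\abs m>24$ and $\abs m\notin\mcE$. Then, on each of the levels $J=1$ and $J=2$, the extrema of $K$ are the values $\pm3m$ at the fixed points with $u=\pm3$.
\end{lemma}

\begin{proof}
Extrema of $K$ on a level of $J$ are singular points, so it suffices to exclude rank one points on these levels. If there were one, then $\varrho_u=-\abs m$ would have a solution, as $\varrho_u$ is odd in $u$. Since $\varrho_u\to-24>-\abs m$ as $u\to3$, there would be a largest solution, and $\varrho_{uu}\ge0$ would hold there. This contradicts $\abs m\notin\mcE$.
\end{proof}

\section{{\bf The proofs of the main results}}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:repair}]
At $t=0$, both families equal the toric system of Section \ref{sec:toric}. Let $t>0$. Lemma \ref{lem:reduced} gives integrability. Propositions \ref{prop:ABCD} and \ref{prop:spheres} give the eight fixed points and their types, because $\abs m<24$ is equivalent to $t^-<t<t^+$.

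Suppose that $\abs m\notin\mcE$. Then all rank one points are elliptic-regular by Proposition \ref{prop:rankone}. Since $J$ is proper and generates an effective circle action, the system is semitoric for $\abs m\ne24$. For $\abs m>24$, it is of toric type by Theorem \ref{thm:VN}. For $\abs m=24$, its only degenerate points are $A,B,C,D$.

For $F_t$, we have $\mcE=\oc{24,m_*}$ by Proposition \ref{prop:range}, and $m=\pm m_*$ corresponds to $t=t_*^\mp$ by \eqref{eq:K}. This proves parts (1) and (2) of Theorem \ref{thm:main}. Part (3) follows from the second claim of Proposition \ref{prop:range} together with Proposition \ref{prop:rankone}.

For $\tilde F_t$, we have $\mcE=\emptyset$ by Lemma \ref{lem:concave}, so only the last condition on a transition family remains. On their levels of $J$, the points $A,C$ maximise $H$ and the points $B,D$ minimise it. At $t=1$, we have $m=-\frac1{2\ga}<-24$, and Lemma \ref{lem:extrema} shows that these roles are exchanged. (The same argument applies to $F_1$ whenever $t_*^+<1$.)
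\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pinched}]
At $t=\frac12$, the second integral is $\frac\ga2\varphi X$. Thus the focus-focus points $A,B$ lie over $(1,0)$, and $C,D$ lie over $(2,0)$. Apart from its two fixed points, each of these fibres consists of the two cylinders $\vartheta=\pm\frac\pi2$, swept out by the orbits of $J$ over $-3<u<3$. As $u\to\pm3$, these orbits shrink to the fixed points. So the fibre is a union of two spheres meeting in two points, that is, a double pinched torus.

The fibre over $(1,0)$ without $B$ lies in $U_7$. There $\abs{z_7}=\abs{z_8}=:r<\sqrt6$, and $X=0$ means $\operatorname{Re}(z_7z_8)=0$. Hence $z_8=re^{i\alpha}$ and $z_7=\pm ire^{-i\alpha}$. The other coordinates follow from \eqref{eq:manifold} with $v=-1$ and $u=3-r^2$. The value $r=\sqrt6$ gives $B$.
\end{proof}

\end{document}
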